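\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\title{Cube structures on algebraic $K$-theory and higher intersection classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mainthm}[prop]{Main theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{constr}[prop]{Construction}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\oo}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Fil}{Fil}
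\DeclareMathOperator*{\colim}{colim}
\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We define cube structures on a morphism from a ring spectrum to a spectrum, extending Ducrot's notion for Picard categories. For a proper flat family $X/S$ of relative dimension $n$ and every $k\geq0$, we construct a canonical $(n+k+1)$-cube structure on the direct image from $K(X)$ to the $k$-th Postnikov truncation of the $K$-theory sheaf of $S$. The number $n+k+1$ is optimal. Truncations are taken in the Zariski topology for projective families, and in the pro-cdh topology for arbitrary proper algebraic spaces. The case $k=1$ gives the cube structure on the determinant of cohomology. As an application, we attach to $n+k$ line bundles a multi-additive intersection class with values in $\KK_k[k]$, without any regularity assumption.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
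Let $X$ be a projective scheme of dimension $n$ over a field. By a theorem of \textsc{Snapper}, the Euler characteristic is a polynomial function of degree at most $n$ on the Picard group. Equivalently, for any $n+1$ line bundles,
\begin{equation}\label{snapper}
\chi\bigl((L_1-1)\cdots(L_{n+1}-1)\bigr)=0 .
\end{equation}

\subsection{}
Now let $f:X\to S$ be flat and projective of relative dimension $n$, with $S$ locally noetherian. The main theorem of \textsc{Ducrot} \cite{Du1,Du2} provides trivializations
\begin{equation}\label{ducrot}
\det Rf_*\bigl(L_0(L_1-1)\cdots(L_{n+2}-1)\bigr)\simeq\oo_S
\end{equation}
which are functorial and symmetric and satisfy a cocycle condition. Such a system is called an $(n+2)$-cube structure, after \textsc{Breen} \cite{Br}. It gives the multi-additivity of the intersection bundles proposed by \textsc{Deligne} \cite{De}, for which there are other constructions by \textsc{Elkik} \cite{El} and \textsc{Mu\~noz Garc\'ia} \cite{MG}.

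\textsc{Boucksom} and \textsc{Eriksson} \cite[Appendix A]{BE} removed the noetherian hypothesis. \textsc{Eriksson} and \textsc{Freixas} \cite{EF1,EF2} developed intersection bundles for Chern classes of vector bundles over general bases, together with a Riemann--Roch isomorphism. All these theories take their values in line bundles.

\subsection{}
Rank and determinant are only the first two layers of the Postnikov tower $(\tau_{\leq k}\KK)_{k\ge0}$ of the $K$-theory sheaf $\KK$ of $S$. Put
\[
\Fil^{k}K_0(S)=\ker\bigl(K_0(S)\to\pi_0\Gamma(S,\tau_{\leq k-1}\KK)\bigr).
\]
For the Zariski topology this is the Brown filtration. Thus \eqref{snapper} and \eqref{ducrot} are the cases $k=0$ and $k=1$ of one question: is $f_*$ polynomial of degree $n+k$ with values in $\tau_{\leq k}\KK$?

Over a smooth variety, the Brown filtration is the filtration by codimension \cite{GS}, and one can compute with Gersten complexes. Such complexes are used in functorial intersection theory by \textsc{Franke} \cite{Fr}; see also the work of \textsc{Aldrovandi} and \textsc{Ramachandran} \cite{AR} on $\KK_2$-gerbes. Over a singular base they are not available. Ducrot's method does not apply either, since it extends isomorphisms of line bundles across subsets of depth two. We know of no earlier result for $k\geq2$ over such a base.

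\subsection{}
We answer the question for every $k$. The following is a short form of Theorem \ref{main}, which also allows a perfect complex as coefficient.

\begin{thm*}
Let $S$ be a quasi-compact quasi-separated scheme. Let $X$ be an algebraic space and $f:X\to S$ a proper flat morphism of finite presentation with fibres of dimension at most $n$. Use the pro-cdh topology on $S$-schemes or, if $f$ is locally projective, the Zariski topology.

For every $k\geq0$, the direct image with values in $\tau_{\leq k}\KK$ has a canonical $(n+k+1)$-cube structure, compatible with base change and with restriction to relative divisors. If one fibre is projective of dimension $n$, it has no $(n+k)$-cube structure.
\end{thm*}

The cube structure is integral and includes all higher coherences. It applies to arbitrary virtual perfect complexes $x_i$ of rank zero, and not only to those of the form $L_i-1$. On isomorphism classes it gives
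\[
f_*(x_1\cdots x_m)\in\Fil^{m-n}K_0(S).
\]
It also gives a symmetric multi-additive pairing of $n+k$ line bundles with values in $\KK_k[k]$, where $\KK_k=\pi_k\KK$. This is the intersection bundle for $k=1$, and an intersection $\KK_2$-gerbe for $k=2$.

When $S$ is regular over a field, the Zariski topology of $S$ suffices for every proper family (\ref{regular}). We do not know whether it suffices for a non-projective family over a singular base when $k\geq2$.

\subsection{}
The proof does not use induction on hyperplane sections. We filter $K(X)$ by the relative dimension of supports. Locally on $S$, classes of rank zero act trivially on the graded pieces, but in no canonical way. An Amitsur complex records all the possible trivializations, and a t-structure on filtered spectra turns its exactness into a canonical global construction.

The tools are borrowed. The filtration is a relative form of \textsc{Quillen}'s \cite{Qu}. The t-structure is \textsc{Beilinson}'s and expresses Deligne's d\'ecalage (see \cite{An}), which \textsc{Gillet} and \textsc{Soul\'e} \cite{GS} applied to the coniveau filtration. Termwise truncation of an Amitsur complex is familiar from the even filtration \cite{HRW}.

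\subsection{Plan of the article}
\begin{enumerate}
\item The basic argument, over a local ring.
\item Geometric preliminaries on affine neighbourhoods of generic points of fibres.
\item Cube structures on ring spectra, and a descent statement.
\item The $K$-theory presheaves to which this is applied.
\item The main theorem.
\item Applications: the determinant, intersection classes, regular bases.
\end{enumerate}

\section{An introductory example}

Throughout, $K$ is the non-connective $K$-theory of perfect complexes, and $K_Z$ is $K$-theory with supports in $Z$ or in its inverse image. Closed subsets used as supports always have quasi-compact complement. The following argument is classical.

\begin{lemma*}
Let $X$ be projective over a local ring, with closed fibre of dimension at most $n$. Any product of $n+1$ classes of rank zero vanishes in $K_0(X)$.
\end{lemma*}

\begin{proof}
Let $\alpha\in\pi_0K_Z(X)$, where the closed fibre of $Z$ has dimension at most $d$, and let $x\in K_0(X)$ have rank zero. The generic points of this fibre lie in an affine open $U\subset X$. Since $K_0$ of a semi-local ring is detected by the rank, we can choose $U$ with $x|_U=0$. Then $x\alpha$ vanishes in $\pi_0K_Z(U)$, so it comes from $\pi_0K_{Z\setminus U}(X)$. The closed fibre of $Z\setminus U$ has dimension at most $d-1$. Start with $\alpha=1$. After $n+1$ steps the support misses the closed fibre, and it is therefore empty.
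\end{proof}

Over a general base, this only shows that the product vanishes locally. The main theorem says that each further factor allows the local trivializations to be glued through one more homotopical degree.

\section{Technical preliminaries}

From now on $S$ is a quasi-compact quasi-separated scheme, and $\Sch_S$ is the category of $S$-schemes of finite presentation. A \emph{family} is a proper flat morphism of finite presentation $f:X\to S$, where $X$ is an algebraic space. ``Relative dimension $\leq d$'' means that all fibres have dimension $\leq d$. For a proper morphism this is an open condition on the base.

\subsection{Adapted topologies}
The pro-cdh topology of \textsc{Kelly} and \textsc{Saito} \cite{KS} on $\Sch_S$ is generated by the Nisnevich coverings and by the families
\[
\{T'\to T\}\cup\{Y_r\to T\}_{r\geq1}.
\]
Here $T'\to T$ is proper and is an isomorphism outside a finitely presented closed subscheme $Y$, and the $Y_r$ are the infinitesimal neighbourhoods of $Y$. If $S$ is noetherian of finite dimension, then $K$ is a sheaf for this topology (\cite{KST}, \cite[Theorem 1.2]{KS}). The letter $t$ will denote the Zariski, Nisnevich or pro-cdh topology.

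Let $Z\to T$ be proper, of finite presentation and of relative dimension $\leq d$. For $y\in T$, let $\Phi_y$ be the finite set of generic points of the $d$-dimensional components of $Z_y$. Consider the property
\begin{center}
$(P_d)$\quad each $\Phi_y$ is contained in an affine open subscheme of $Z$.
\end{center}
In an affine scheme, every neighbourhood of a finite set contains a principal open neighbourhood of that set. Hence $(P_d)$ is Zariski local on $T$ and stable under base change. For noetherian $T$ it can be checked over $T_{\rm red}$, because a noetherian algebraic space with affine reduction is affine. Let $\Sigma(Z)$ be the sieve of those $T'\to T$ for which $Z_{T'}/T'$ satisfies $(P_d)$.

\begin{Def}
The topology $t$ is \emph{adapted} to $X$ if $\Sigma(Z)$ is a covering sieve for every $T\in\Sch_S$, every $d$, and every finitely presented closed subspace $Z\subset X_T$ of relative dimension $\leq d$.
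\end{Def}

Suppose that every finite subset of a fibre of $f$ lies in an affine open subscheme of $X$. This condition passes to base changes and to closed subspaces, so the Zariski topology is adapted to $X$. In particular it is adapted to every locally projective family.

\subsection{Non-projective families}

\begin{prop}\label{procdh}
The pro-cdh topology is adapted to every family.
\end{prop}

In the next two lemmas, $T$ is affine of finite type over $\Z$, and $Z\to T$ is proper of relative dimension $\leq d$.

\begin{lemma}\label{dominate}
Suppose that there is a surjective $T$-morphism $p:Z'\to Z$, with $Z'$ projective over $T$ of relative dimension $\leq d$. Then $Z/T$ satisfies $(P_d)$.
\end{lemma}

\begin{proof}
The points of $\Phi_y$ have transcendence degree $d$ over $\kappa(y)$, so the fibres of $p$ over them are finite. As $p$ is proper, it is finite over an open $Z^0\supset\Phi_y$. The scheme $p^{-1}(Z^0)$ is quasi-projective over $T$, so each of its finite subsets lies in an affine open subscheme. By \cite[Corollary 48]{Ko}, this property descends along finite surjective morphisms of separated excellent algebraic spaces. It therefore holds for $Z^0$.
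\end{proof}

\begin{lemma}\label{model}
If $T$ is integral, then $\Sigma(Z)$ contains a projective birational morphism $T'\to T$ with $T'$ integral.
\end{lemma}

\begin{proof}
Call any integral scheme projective and birational over $T$ a model. By Chow's lemma \cite[Tag 089J]{St}, there is a surjection $\widetilde Z\to Z$ with $\widetilde Z$ projective over $T$.

Let $R$ be a valuation ring of the function field of $T$ containing $\Gamma(T,\oo_T)$. It has finite rank, so the topological spaces $Z_R$ and $\widetilde Z_R$ are noetherian. Above each generic point $\xi$ of $Z_R$, choose a point $\xi'\in\widetilde Z_R$ which is closed in the fibre over $\xi$. Let $\mathfrak p\in\Spec R$ be its image. The closure of $\xi'$ is integral and dominates the valuation ring $R/\mathfrak p$, with generic fibre of dimension $\leq d$. All its fibres then have dimension $\leq d$ \cite[14.3.10]{EGA}. So the union $Z'$ of these finitely many closures has relative dimension $\leq d$, and it surjects onto $Z_R$.

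Now $\Spec R$ is the limit of the affine neighbourhoods $T_1$ of the centres of $R$ in the models. For some $T_1$, the set $Z'$ is the inverse image of a closed subset $Z'_1\subset\widetilde Z_{T_1}$. Going further in the system, we may assume that $Z'_1$ has relative dimension $\leq d$, since this holds at the centre. We may also assume that $Z_1'\to Z_{T_1}$ is surjective, since the complement of its image is a quasi-compact open which is empty in the limit. By \ref{dominate}, $T_1\in\Sigma(Z)$.

The Riemann--Zariski space of all such $R$ is quasi-compact, so it is covered by the inverse images of finitely many $T_1$. It surjects onto every model. A model dominating the finitely many models involved is therefore covered by opens belonging to $\Sigma(Z)$, and so it belongs to $\Sigma(Z)$.
\end{proof}

\begin{proof}[Proof of \ref{procdh}]
We show that $\Sigma(Z)$ is covering for any proper $Z\to T$ of finite presentation and relative dimension $\leq d$. The question is Zariski local on $T$, and pro-cdh coverings are stable under arbitrary base change. By noetherian approximation, we may assume that $T$ is affine of finite type over $\Z$.

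We prove by noetherian induction on the support that $\Sigma(Z)$ covers each closed subscheme $Y\subset T$. Suppose $Y\neq\emptyset$. Let $C$ be a reduced irreducible component of $Y$, and let $C'\subset\mathbb P^r_C$ be a model of $C$ given by \ref{model}. Choose a non-empty affine open $O\subset Y$ with $O_{\rm red}\subset C$, such that $C'\to C$ is an isomorphism over $O_{\rm red}$ and its inverse lands in a standard affine chart. Lift this inverse to a section $O\to\mathbb P^r_O$, and let $Y'$ be its schematic closure in $\mathbb P^r_Y$.

Then $Y'\to Y$ is proper and is an isomorphism over $O$. Since $Y'_{\rm red}=C'$, we have $Y'\in\Sigma(Z)$. By induction, $\Sigma(Z)$ covers each infinitesimal neighbourhood of $Y\setminus O$ in $Y$. These neighbourhoods and $Y'$ form a pro-cdh covering, so $\Sigma(Z)$ covers $Y$.
\end{proof}

\subsection{Trivializing classes of rank zero}

\begin{lemma}\label{kill}
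Let $t$ be adapted to $X$ and let $T\in\Sch_S$. Let $W\subset Z\subset X_T$ be finitely presented closed subspaces, of relative dimensions $\leq d-1$ and $\leq d$. Let $x_1,\dots,x_r\in K_0(X_T)$ have rank zero. Then, $t$-locally on $T$, there is an \'etale morphism $U\to X_T$, with $U$ a quasi-compact separated scheme, such that:
\begin{enumerate}
\item $U\times_{X_T}Z\to Z$ is an open immersion, whose complement $W'$ contains $W$ and has relative dimension $\leq d-1$;
\item all the $x_i$ vanish in $K_0(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z/T$ satisfies $(P_d)$. Fix $y\in T$. Since $\Phi_y$ misses $W$, it lies in an affine open $Z^0\subset Z\setminus W$. This is a closed subspace of the open $X^0=X_T\setminus(Z\setminus Z^0)$.

By \cite[Theorem 1.2]{AHHR}, an affine closed subscheme of a quasi-separated algebraic space has an affine \'etale neighbourhood. So there is an \'etale morphism $U\to X^0$ with $U$ affine and $U\times_{X^0}Z^0=Z^0$. The $x_i$ vanish on the semi-localization of $U$ at $\Phi_y$, hence on a principal open containing $\Phi_y$. Replace $U$ by this open. Then $W'$ misses $\Phi_y$, so $\dim W'_y\leq d-1$. The same bound holds over an affine neighbourhood of $y$, to which we restrict.
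\end{proof}

\section{Cube structures on ring spectra}

We use $\infty$-categories \cite{HA}, and ``ring'' means $E_\infty$-ring spectrum. An object is \emph{$c$-connective} if its homotopy vanishes in degrees $<c$, and \emph{$c$-truncated} if it vanishes in degrees $>c$. The space of maps from a $c$-connective object to a $k$-truncated one is contractible if $c>k$, and discrete if $c=k$.

Fix a small site with final object $S$. Tensor products and truncations of presheaves are formed objectwise, and $a$ denotes sheafification. Sheaves carry their usual t-structure, for which $a$ commutes with truncation.

\subsection{Cube structures}
Let $A$ be a presheaf of connective rings and $\fa\subset\pi_0A$ a presheaf of ideals. Put
\[
J=\operatorname{fib}(A\to\pi_0A/\fa),\qquad J^{(m)}=(J^{\otimes_Am})_{h\Sigma_m}.
\]
These are connective $A$-modules, and multiplication gives a map $J^{(m)}\to A$.

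\begin{Def}\label{defcube}
An \emph{$m$-cube structure} on a morphism of presheaves of spectra $\delta:A\to M$ is a nullhomotopy of the composite $J^{(m)}\to A\to M$.
\end{Def}

The tensor product over $A$ accounts for the gluing of cubes, and the homotopy orbits account for their symmetry; see \ref{lines}.

\subsection{The Amitsur complex}\label{amitsur}
A \emph{system of generators} is a map of presheaves of spectra $V\to J$ such that each $V(T)$ is a direct sum of copies of the sphere spectrum $\Sp$, and $\pi_0V\to\fa$ is objectwise surjective. One exists: take a copy of $\Sigma^\infty_+\operatorname{Hom}(-,T)$ for each $T$ and each element of $\fa(T)$.

Let $P$ be the free ring on $V$. It maps to $A$, and it has an augmentation $P\to\Sp$ sending $V$ to zero. Put
\[
B=A\otimes_P\Sp,\qquad B^q=B^{\otimes_A(q+1)},\qquad A_m=\Tot\tau_{\leq m-1}B^\bullet .
\]
Thus $B^\bullet$ is a cosimplicial presheaf of connective $A$-algebras, with $\pi_0B^q=\pi_0A/\fa$. The $A_m$ form a tower under $A$.

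\begin{lemma}\label{universal}
The map $A\to A_m$ has a canonical $m$-cube structure.
\end{lemma}

\begin{proof}
Let $I=\tau_{\geq1}B^\bullet$ and $I^{(m)}=(I^{\otimes_{B^\bullet}m})_{h\Sigma_m}$. Since $I$ is the fibre of $B^\bullet\to\pi_0A/\fa$, we have maps $J\to I$ and $J^{(m)}\to I^{(m)}$ over $A\to B^\bullet$. As $I^{(m)}$ is $m$-connective, the map $I^{(m)}\to\tau_{\leq m-1}B^\bullet$ has a contractible space of nullhomotopies. Restrict to $J^{(m)}$ and totalize.
\end{proof}

\subsection{Filtered objects}
Fix integers $d_0\leq d_1$. A \emph{filtered} presheaf or sheaf is a diagram $F_{d_0}\to\cdots\to F_{d_1}$. We put $F_{d_0-1}=0$ and $\gr_dF=F_d/F_{d-1}$. Let $M\sh d$ be the filtered object equal to $M$ in indices $\geq d$ and to zero below. Then
\begin{equation}\label{adjunction}
\Map(M\sh d,F)=\Map(M,F_d).
\end{equation}
We recall Beilinson's t-structure in this indexing.

\begin{lemma}\label{beilinson}
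Filtered presheaves and filtered sheaves have t-structures such that
\[
\gr_d(\tau_{\leq k}F)=\tau_{\leq k+d}\gr_dF .
\]
In particular $\tau_{\leq k}(M\sh d)=(\tau_{\leq k+d}M)\sh d$, and $a$ commutes with truncation.
\end{lemma}

\begin{proof}
Any $F$ is a successive extension of the $(\gr_dF)\sh d$. Hence the $F$ such that each $\gr_dF$ is $d$-connective form the subcategory generated, under colimits and extensions, by the $M\sh d$ with $M$ $d$-connective. A set of such $M$ suffices, so this subcategory is the connective part of a t-structure \cite[1.4.4.11]{HA}.

By \eqref{adjunction}, $F$ is $0$-truncated if and only if each $F_d$ is $d$-truncated. By the sequences $F_{d-1}\to F_d\to\gr_dF$, this holds if and only if each $\gr_dF$ is $d$-truncated. So the functors $F\mapsto(\gr_dF)[-d]$ are t-exact.
\end{proof}

\subsection{Descent}
Call an $A$-module $N$ \emph{acyclic} if, for every $j\in\Z$, the complex of presheaves
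\[
0\to\pi_jN\to\pi_j(N\otimes_AB^0)\to\pi_j(N\otimes_AB^1)\to\cdots
\]
becomes exact after sheafification.

\begin{prop}\label{descent}
Let $F$ be a filtered $A$-module whose graded pieces are acyclic. For every $k$, the map
\[
a\tau_{\leq k}F\longrightarrow\Tot a\tau_{\leq k}(F\otimes_AB^\bullet)
\]
is an equivalence of filtered sheaves.
\end{prop}

\begin{proof}
The functors $\gr_d$ commute with limits and jointly detect equivalences. By \ref{beilinson}, it suffices to show that $a\tau_{\leq c}N\to\Tot M^\bullet$ is an equivalence, where $N$ is acyclic and $M^\bullet=a\tau_{\leq c}(N\otimes_AB^\bullet)$.

The fibre of $\Tot_rM^\bullet\to\Tot_{r-1}M^\bullet$ is a summand of $M^r[-r]$, so it is $(c-r)$-truncated. Truncatedness is preserved by limits. Hence the fibre of $\Tot M^\bullet\to\Tot_rM^\bullet$ is $(c-r-1)$-truncated, and each homotopy sheaf of $\Tot M^\bullet$ is computed at a finite stage. The spectral sequence of sheaves
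\[
H^r(\pi_jM^\bullet)\Longrightarrow\pi_{j-r}\Tot M^\bullet
\]
therefore converges. By acyclicity its only non-zero terms are the $a\pi_jN$, for $r=0$ and $j\leq c$. Our map is thus an isomorphism on homotopy sheaves. Its source and target are truncated, so it is an equivalence.
\end{proof}

\begin{constr}\label{theta}
Let $F$ be as in \ref{descent}, and let $e$ be a point of $\Omega^\infty F_n(S)$. It defines an $A$-linear map $A\sh n\to F$, hence a map $B^\bullet\sh n\to F\otimes_AB^\bullet$. Truncating and totalizing, we obtain
\[
A_{n+k+1}\sh n=\Tot\tau_{\leq k}(B^\bullet\sh n)\longrightarrow
\Tot a\tau_{\leq k}(F\otimes_AB^\bullet)\xleftarrow{\ \sim\ }a\tau_{\leq k}F .
\]
As $k$ varies, these form a map of towers. Its restriction to $A\sh n$ is the composite $A\sh n\to F\to a\tau_{\leq k}F$.
\end{constr}

\section{The presheaves under consideration}

Let $f:X\to S$ be a family, and let $t$ be a topology on $\Sch_S$ adapted to $X$.

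\subsection{}
We take $A(T)=\tau_{\geq0}K(X_T)$, and $\fa(T)\subset K_0(X_T)$ is the ideal of classes of rank zero. We put $\KK=aK$ and $\KK_k=\pi_k\KK$.

The functor $Rf_*$ preserves perfect complexes and commutes with base change \cite[Tag 0CTM]{St}. It induces a map of presheaves $f_*:K(X_{-})\to K$. For a perfect complex $E$ on $X$, define
\[
\delta_E:A\to\KK,\qquad x\mapsto f_*([E]\,x),
\]
and let $\delta_{E,k}$ be its composite with $\KK\to\tau_{\leq k}\KK$.

\subsection{}\label{filtration}
Let $F_d(T)$ be the $K$-theory of the perfect complexes on $X_T$ whose support has relative dimension $\leq d$ over $T$. Here $0\leq d\leq d_1$, where $d_1$ exceeds all the dimensions that occur. These complexes form tensor ideals which are stable under base change. So $F$ is a filtered $A$-module, and $f_*$ defines a filtered map $F\to K\sh0$. Since $K$ commutes with filtered colimits,
\begin{equation}\label{graded}
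\gr_dF(T)=\colim_{W\subset Z}K_Z(X_T)/K_W(X_T).
\end{equation}
The colimit runs over the filtered set of pairs of closed subsets of relative dimensions $\leq d-1$ and $\leq d$.

If $U$ and $W'$ are as in \ref{kill}(1), then localization and \'etale excision give a $K(X_T)$-linear equivalence
\begin{equation}\label{excision}
K_Z(X_T)/K_{W'}(X_T)\simeq K_Z(X_T\setminus W')\simeq K_Z(U).
\end{equation}
See \cite{TT}, and \cite[Appendix A]{CMNN} for algebraic spaces.

\subsection{Cubes of line bundles}\label{lines}
An $m$-cube in the sense of \cite{Du1} is determined by a vertex $L_0$ and edges $L_1,\dots,L_m$. It gives a point
\[
c(L_0;L_1,\dots,L_m)=[L_0]([L_1]-1)\cdots([L_m]-1)
\]
of $\Omega^\infty J^{(m)}(S)$, whose image in $A$ is the alternating sum of the vertices. This point is functorial for isomorphisms. Linearity over $A$ and the passage to homotopy orbits provide paths
\begin{align*}
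c(L_0;\dots,L_i\otimes L_i',\dots)&\simeq c(L_0;\dots,L_i,\dots)+c(L_0\otimes L_i;\dots,L_i',\dots),\\
c(L_0;L_{\sigma(1)},\dots,L_{\sigma(m)})&\simeq c(L_0;L_1,\dots,L_m).
\end{align*}
An $m$-cube structure on $\delta$ trivializes each $\delta(c)$, compatibly with sums and with paths. When the target is a Picard category, these compatibilities are Ducrot's three axioms of functoriality, gluing and symmetry. The signs in the gluing and permutation isomorphisms are always taken to be those given by the ring $K(X)$.

\section{Construction of the cube structures}

\subsection{Finite morphisms}\label{finite}
Suppose that $f$ is finite. A finite algebra over a local ring is semi-local, so $a\fa=0$, and $\tau_{\geq1}J\to J$ becomes an equivalence after sheafification. Sheafification is symmetric monoidal and preserves colimits, so $aJ^{(m)}$ is $m$-connective. The space $\Map(J^{(k+1)},\tau_{\leq k}\KK)$ is then contractible. Hence $\delta_{E,k}$ has a $(k+1)$-cube structure, unique up to contractible choice. For $k=1$ and $E=\oo_X$, it expresses the multiplicativity of the norm.

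\subsection{Restriction to a divisor}\label{restriction}
Let $i:D\to X$ be a relative effective Cartier divisor. Then $D/S$ is a family to which $t$ is adapted; we mark the objects attached to it with the letter $D$. Put $\lambda=[\oo(D)]-1$ and $E'=Li^*E(D)$. The triangle $E\to E(D)\to i_*E'$ and the projection formula give a homotopy
\[
\delta_E(\lambda x)\simeq\delta_{E'}(i^*x).
\]
It identifies the two composites
\[
J^{(m-1)}\xrightarrow{\ \lambda\ }J^{(m)}\to\tau_{\leq k}\KK,\qquad
J^{(m-1)}\xrightarrow{\ i^*\ }J_D^{(m-1)}\to\tau_{\leq k}\KK .
\]
An $m$-cube structure on $\delta_{E,k}$ and an $(m-1)$-cube structure on $\delta_{E',k}$ therefore give two nullhomotopies of the same map. We call the structures \emph{compatible} if these nullhomotopies are homotopic.

\subsection{Statement}

\begin{mainthm}\label{main}
Let $f:X\to S$ be a family and $t$ an adapted topology, for example the pro-cdh topology, or the Zariski topology if $f$ is locally projective. Let $n\geq0$, and let $E$ be a perfect complex on $X$ whose support has relative dimension $\leq n$. For every $k\geq0$, the morphism
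\[
\delta_{E,k}:A\longrightarrow\tau_{\leq k}\KK
\]
has a canonical $(n+k+1)$-cube structure, compatible with base change. Moreover:
\begin{enumerate}
\item If $f$ is finite and $n=0$, it is the structure of \ref{finite}.
\item In the situation of \ref{restriction}, suppose that $n\geq1$ and that the support of $E'$ has relative dimension $\leq n-1$. Then the canonical structures on $\delta_{E,k}$ and $\delta_{E',k}$ are compatible.
\item If $E=\oo_X$ and some fibre of $f$ is projective of dimension $n$, then $\delta_{E,k}$ has no $(n+k)$-cube structure.
\end{enumerate}
\end{mainthm}

Assertion (1) follows from the uniqueness in \ref{finite}. The rest of the proof occupies the next four subsections.

\subsection{Acyclicity of the graded pieces}

\begin{lemma}\label{acyclic}
Each $A$-module $N=\gr_dF$ is acyclic. This remains true if $B^\bullet$ is formed without assuming that $\pi_0V\to\fa$ is surjective.
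\end{lemma}

\begin{proof}
For an augmented ring $Q\to\Sp$ and a $Q$-module $M$, let $C(Q,M)$ be the complex with terms
\[
\pi_j\bigl(M\otimes_Q\Sp^{\otimes_Q(q+1)}\bigr),\qquad q\geq-1 .
\]
It is functorial in the pair $(Q,M)$ and commutes with filtered colimits of pairs. It is exact if the module structure of $M$ is obtained by restriction along $Q\to\Sp$, because the augmented cosimplicial object is then split. We must show that every cocycle $\xi$ of $C(P(T),N(T))$ is $t$-locally a coboundary.

The ring $P(T)$ is the filtered colimit of the free rings $Q$ on the finite partial sums of $V(T)$. By \eqref{graded}, $\xi$ comes from a cocycle of $C(Q,M_0)$, for one such $Q$ and some $M_0=K_Z(X_T)/K_W(X_T)$. The generators of $Q$ map to finitely many classes $x_1,\dots,x_r\in K_0(X_T)$ of rank zero.

Give $W\subset Z$ finitely presented subspace structures and apply \ref{kill}. Over each member $T'$ of a covering of $T$, we obtain $U$ and $W'$. The map $M_0\to N(T')$ factors $Q$-linearly through
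\[
M_1=K_Z(X_{T'})/K_{W'}(X_{T'})\simeq K_Z(U).
\]
By \eqref{excision}, $Q$ acts on $M_1$ through the ring map $Q\to K(U)$. Since $Q$ is free and the $x_i$ vanish in $K_0(U)$, this ring map is homotopic to $Q\to\Sp\to K(U)$. So $C(Q,M_1)$ is exact. The restriction of $\xi$ to $T'$ comes from a cocycle of this complex, and it is therefore a coboundary.
\end{proof}

\subsection{The construction}\label{construction}
The complex $E$ defines a point $e$ of $\Omega^\infty F_n(S)$. By \ref{acyclic}, we may apply \ref{theta}. Composing with the filtered map $f_*$ of \ref{filtration} gives
\[
A_{n+k+1}\sh n\longrightarrow a\tau_{\leq k}F\longrightarrow a\tau_{\leq k}(K\sh0)=(\tau_{\leq k}\KK)\sh0 .
\]
In index $n$, this is a map of towers
\begin{equation}\label{tower}
\theta_k:A_{n+k+1}\longrightarrow\tau_{\leq k}\KK
\end{equation}
whose restriction to $A$ is $\delta_{E,k}$. The required cube structure is the image under $\theta_k$ of the one in \ref{universal}.

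The only choice made is that of $V$, and the construction is functorial in $V$. The $\infty$-category of systems of generators is non-empty and has binary coproducts, given by direct sums. It is therefore weakly contractible, so the cube structure is canonical.

Finally let $S'\to S$ be a base change, with $t$ adapted to $X_{S'}$; this is automatic in the two examples of the statement. Pull-back along $T\mapsto T\times_SS'$ maps $A$, $F$ and $K$ to their analogues over $S'$, compatibly with $e$ and $f_*$. Take for $V$ the system exhibited in \ref{amitsur}, and over $S'$ a system containing the pull-backs of its generators. All the maps in \ref{universal} and \ref{theta} then commute with pull-back. Hence so does the cube structure.

\subsection{Compatibility with restriction}
Put $m=n+k+1$. We compare both structures with the $(m-1)$-cube structure attached to the complex $i_*E'$ on $X$.

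\subsubsection{From $D$ to $X$}
Choose the system of generators for $D$ so that it contains $V$ as a summand. This gives a map $B^\bullet\to B_D^\bullet$. By the projection formula, $i_*:F^D\to F$ is $A$-linear. It commutes with the direct images to $S$. The class of $E'$ gives a commutative diagram
\[
\begin{CD}
B_D^\bullet\sh{n-1}@<<<B^\bullet\sh{n-1}@=B^\bullet\sh{n-1}\\
@VVV@VVV@VVV\\
F^D\otimes_{A_D}B_D^\bullet@<<<F^D\otimes_AB^\bullet@>{i_*}>>F\otimes_AB^\bullet .
\end{CD}
\]
The graded pieces of $F^D$ are acyclic over $A$, by the second sentence of \ref{acyclic} applied to $V\to J_D$. By \ref{descent}, the functor $\Tot a\tau_{\leq k}$ turns the bottom row into
\[
a\tau_{\leq k}F^D=a\tau_{\leq k}F^D\xrightarrow{\ i_*\ }a\tau_{\leq k}F .
\]
So the map \eqref{tower} for $i_*E'$ is the composite of $A_{m-1}\to(A_D)_{m-1}$ with the map \eqref{tower} for $E'$. The cube structure for $i_*E'$ is thus the pull-back under $i^*$ of the one for $E'$.

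\subsubsection{Multiplication by $\lambda$}
Let $e'\in\Omega^\infty F_{n-1}(S)$ be the class of $i_*E'$. The triangle in \ref{restriction} identifies its image in $F_n(S)$ with $\lambda e$. By \eqref{adjunction} and extension of scalars to $B^\bullet$, we obtain a commutative square of cosimplicial filtered presheaves
\[
\begin{CD}
I^{(m-1)}\sh n@>{\lambda}>>I^{(m)}\sh n\\
@VVV@VV{e}V\\
I^{(m-1)}\sh{n-1}@>{e'}>>a\tau_{\leq k}(F\otimes_AB^\bullet).
\end{CD}
\]
For the t-structure of \ref{beilinson}, the upper right and lower left terms are $(k+1)$-connective, and the lower right term is $k$-truncated. So the arrows $e$ and $e'$ have unique nullhomotopies. By construction, these induce the cube structures for $E$ and for $i_*E'$.

The upper left term is $k$-connective, so the space of maps from it to the lower right term is discrete. The two resulting nullhomotopies of the diagonal are therefore homotopic, in an essentially unique way. Restrict to $J^{(m-1)}$, totalize, and apply $f_*$. Together with the previous step, this proves (2).

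\subsection{Optimality}
Let $X_s$ be projective of dimension $n$, and let $L$ be an ample line bundle on it. Put $\kappa=\kappa(s)(u_1,\dots,u_k)$, with indeterminates $u_i$. For a presheaf $M$, let $M(\kappa)$ be the filtered colimit of the $M(T)$ over the $S$-morphisms $\Spec\kappa\to T$.

A point with values in a field lifts to a member of any $t$-covering, so $M(\kappa)=(aM)(\kappa)$. By continuity of $K$-theory,
\[
A(\kappa)=\tau_{\geq0}K(X_\kappa),\qquad(\tau_{\leq k}\KK)(\kappa)=\tau_{\leq k}K(\kappa).
\]
The units $u_i$ define elements of $\pi_1J(\kappa)=K_1(X_\kappa)$. By the projection formula, the element
\[
([L]-1)^n\,u_1\cdots u_k\in\pi_kJ^{(n+k)}(\kappa)
\]
maps to $(L^n)\{u_1,\dots,u_k\}\in K_k(\kappa)$. The degree $(L^n)$ is positive. The symbol has infinite order, because the successive residues at $u_i=0$ send it to $\pm1\in K_0(\kappa(s))$. So $J^{(n+k)}\to\tau_{\leq k}\KK$ is not nullhomotopic. This proves (3) and completes the proof of the main theorem.\qed

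\section{Determinant and intersection classes}

We keep the notation of \ref{main}.

\subsection{The filtration of $K_0$}

\begin{cor}
If $x_1,\dots,x_{n+k+1}\in K_0(X)$ have rank zero, then
\[
f_*([E]\,x_1\cdots x_{n+k+1})\in\Fil^{k+1}K_0(S).
\]
In particular, for every line bundle $L$ and every $p\in\Z$,
\[
f_*[E\otimes L^{p}]\equiv\sum_{j=0}^{n+k}\binom pj f_*\bigl([E]([L]-1)^j\bigr)\pmod{\Fil^{k+1}K_0(S)}.
\]
\end{cor}

\begin{proof}
The product of the $x_i$ lifts to $\pi_0J^{(n+k+1)}(S)$, which gives the first assertion. The second follows from the binomial formula in $\Z[L^{\pm1}]/(L-1)^{n+k+1}$.
\end{proof}

For $k=1$ this is an expansion of the type obtained by \textsc{Knudsen} and \textsc{Mumford} \cite{KM}.

\subsection{The determinant}
Let $PICgr$ be the presheaf of Picard categories of graded line bundles, viewed as a presheaf of connective spectra. The determinant is a morphism $\tau_{\geq0}K\to PICgr$ \cite{KM,BS}.

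\begin{cor}
Suppose that $f$ is locally projective, or that $S$ is noetherian of finite dimension. Then $\det Rf_*(E\otimes-):A\to PICgr$ has a canonical $(n+2)$-cube structure, with properties (1) and (2) of \ref{main}.
\end{cor}

\begin{proof}
Use the Zariski topology in the first case and the pro-cdh topology in the second. In both cases $PICgr$ is a sheaf of groupoids. Indeed, as a presheaf of spaces it is a retract of the sheaf $\Omega^\infty K$, by means of $(L,d)\mapsto[L]+d-1$ and the determinant. So maps from a connective presheaf to $PICgr$ are the same as maps to $aPICgr$.

For $k=1$, the main theorem lifts $J^{(n+2)}\to\tau_{\geq0}\KK$ to $\tau_{\geq2}\KK$. The restriction of the determinant to $\tau_{\geq2}\KK$ has a unique nullhomotopy, since $aPICgr$ is $1$-truncated. This gives the structure, and properties (1) and (2) are inherited.
\end{proof}

For $f$ projective and $E=\oo_X$, restriction to cubes of line bundles gives Ducrot's theorem for the graded determinant, with the sign convention of \ref{lines}.

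\subsection{Higher intersection classes}
Let $\pic(T)$ be the connective spectrum attached to the Picard category of line bundles on $X_T$. A coherently symmetric and multi-additive function of $m$ line bundles is a morphism with source $(\pic^{\otimes m})_{h\Sigma_m}$.

Fix $k\geq1$ and put $m=n+k$. The $m$-cube structure on $\delta_{E,k-1}$ lifts $\delta_E\bigl(\prod_{i=1}^m([L_i]-1)\bigr)$ to a section of $\tau_{\geq k}\KK$. Let $\langle L_1,\dots,L_m\rangle_E$ be its image in $\KK_k[k]$. Its isomorphism class lies in $H^k_t(S,\KK_k)$.

\begin{prop}
The function $\langle L_1,\dots,L_m\rangle_E$ is induced by a canonical morphism
\[
(\pic^{\otimes m})_{h\Sigma_m}\longrightarrow\KK_k[k],
\]
compatible with base change.
\end{prop}

\begin{proof}
Taking fibres between two consecutive stages of \eqref{tower} gives
\begin{equation}\label{layer}
\Tot\bigl((\pi_mB^\bullet)[m]\bigr)\longrightarrow\KK_k[k].
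\end{equation}
Write $gl_1$ for the spectrum of units. The map $\pic\to gl_1A\to gl_1B^\bullet$ is zero on $\pi_0$, since $[L]\equiv1$ modulo $\fa$. It lifts uniquely to $\tau_{\geq1}gl_1B^\bullet$, and so gives a map $\pic\to(\pi_1B^\bullet)[1]$. Translation by $-1$ identifies the unit component of $\Omega^\infty B^\bullet$ with $\Omega^\infty I$. On underlying spaces, our map therefore sends $L$ to the image of $[L]-1$ under $I\to(\pi_1B^\bullet)[1]$.

The multiplication $(I^{\otimes m})_{h\Sigma_m}\to I^{(m)}\to(\pi_mB^\bullet)[m]$ factors uniquely through $\bigl(((\pi_1B^\bullet)[1])^{\otimes m}\bigr)_{h\Sigma_m}$, because both sources are $m$-connective with the same $\pi_m$. We obtain a map
\[
(\pic^{\otimes m})_{h\Sigma_m}\longrightarrow\Tot\bigl((\pi_mB^\bullet)[m]\bigr),
\]
which we compose with \eqref{layer}. By the proof of \ref{universal}, $\langle L_1,\dots,L_m\rangle_E$ is the image of $\prod([L_i]-1)$ under $I^{(m)}\to(\pi_mB^\bullet)[m]$ and \eqref{layer}. So the composite has the stated values. Independence of $V$ and compatibility with base change follow as in \ref{construction}.
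\end{proof}

\subsection{Regular bases}

\begin{prop}\label{regular}
Let $S$ be a regular noetherian scheme of finite dimension over a field. Let $f:X\to S$ be any family, and $E$ a perfect complex whose support has relative dimension $\leq n$. On the site of Zariski open subsets of $S$, the morphism $\delta_{E,k}$ has a canonical $(n+k+1)$-cube structure for every $k\geq0$.
\end{prop}

\begin{proof}
For a point $x$ of $X$ above $s\in S$, put
\[
\mu(x)=\operatorname{trdeg}\bigl(\kappa(x)/\kappa(s)\bigr)-\dim\oo_{S,s}.
\]
As $S$ is regular, $\mu$ is a dimension function; in particular it decreases strictly under specialization. Redefine $F_d$, for $-\dim S\leq d\leq n$, using the supports on which $\mu\leq d$. The complex $E$ still defines a point of $\Omega^\infty F_n(S)$.

If $\mu\leq d$ on $Z$, then the points of $Z$ where $\mu=d$ are generic points of $Z$. They lie in an affine open subscheme, since $Z$ has a dense open subscheme. The proof of \ref{kill} applies with this finite set in place of $\Phi_y$, and gives $\mu\leq d-1$ on $W'$ without localizing on $S$. The proof of \ref{acyclic} then shows that the graded pieces of $F$ are acyclic.

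Let $G_d$ be the $K$-theory of $S$ with supports in codimension $\geq-d$. Direct image gives a filtered map $F\to G$. The first page of the spectral sequence of $aG$ consists of the sheafified Gersten complexes. By \ref{beilinson}, that of $a\tau_{\leq k}G$ consists of the Gersten complexes of weight $j\leq k$. The complex of weight $j$ is a resolution of $\KK_j$ \cite{Qu,Pa}. So the map $\KK=(aG)_n\to(a\tau_{\leq k}G)_n$ identifies its target with $\tau_{\leq k}\KK$.

Construction \ref{theta} now factors $\delta_{E,k}$ through $A_{n+k+1}$, and we conclude by \ref{universal}.
\end{proof}

\end{document}
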